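\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title[Stable manifolds from tangent curves]{A short proof of the $C^1$ stable manifold theorem for continuous splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cao, Mi and Zou on (un)stable manifolds for $C^1$ diffeomorphisms with a continuous invariant splitting. The local stable manifold is swept out by curves tangent to the stable bundle, and it exists at every generic point.
\end{abstract}

\maketitle

\section{Introduction}

Stable manifold theorems turn the contraction of tangent vectors into the convergence of orbits. For uniformly hyperbolic systems $C^1$ regularity is enough \cite{HPS}, whereas Pesin's theorem for hyperbolic measures \cite{P76} requires a H\"older continuous derivative. The examples of Pugh \cite{P84} and Bonatti--Crovisier--Shinohara \cite{BCS} show that this requirement cannot simply be dropped. It can be traded for domination of the Oseledec splitting, as proved by Abdenur--Bonatti--Crovisier \cite[\S 8]{ABC} and Avila--Bochi \cite{AB}.

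Cao, Mi and Zou \cite{CMZ1} discovered that a continuous invariant splitting suffices. In \cite[Theorem A]{CMZ2}, where the splitting is only needed near the support of the measure, they also showed that the local manifolds have sub-exponentially varying size, and characterized the global manifolds by rates of convergence. The purpose of this note is to give a simpler proof of the main theorem of \cite{CMZ1}.

\medskip

Throughout, $f$ is a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, with distance $d$. The \emph{stable set} of $x\in M$ is
$$
W^s(x)=\{y\in M: d(f^nx,f^ny)\to 0 \text{ as } n\to+\infty\}.
$$
A \emph{local stable manifold} at $x$ is an embedded $C^1$ disk centered at $x$ whose points satisfy $d(f^ny,f^nz)\le T\lambda^nd(y,z)$ for all $n\ge0$, with constants $T>0$ and $\lambda\in(0,1)$. The unstable set $W^u(x)$ and local unstable manifolds are the same objects for $f^{-1}$.

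\begin{theorem}[{Cao--Mi--Zou \cite[Theorem 1.1]{CMZ1}}]\label{main}
Suppose that $Df$ preserves a continuous splitting $TM=E\oplus F$. Let $\mu$ be an invariant probability measure with only positive Lyapunov exponents on $E$ and only negative ones on $F$.

Then for $\mu$-almost every $x$, the sets $W^s(x)$ and $W^u(x)$ are injectively immersed $C^1$ submanifolds, everywhere tangent to $F$ and to $E$ respectively. They contain a local stable, respectively unstable, manifold at $x$ as an open subset.
\end{theorem}

Here an immersed submanifold may have any number of connected components, and we make no claim about this number. The global stable manifold constructed in \cite{CMZ1,CMZ2} is connected: it is the union of the preimages of the local manifolds along the orbit. Theorem \ref{rates} identifies this union with the component of $x$ in $W^s(x)$, and with the set of points that approach the orbit of $x$ exponentially fast. Section \ref{proofs} also contains the more general versions of Theorem \ref{main} given in \cite{CMZ1}.

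The proof in \cite{CMZ1} passes to a power of $f$ and to one of its ergodic components. It uses a Pliss-type lemma to find a positive density of hyperbolic times with averaged domination, and controls iterated disks at those times by a result of \cite{MCY}. Limits of these disks give invariant manifolds on a set which is shown to have positive measure, and the manifolds are then spread by the dynamics. The proof in \cite{CMZ2} refines this scheme by means of resonance blocks.

None of these steps is needed here. Since $F$ is continuous, Peano's theorem provides curves tangent to $F$ in every direction, and the short ones issuing from a generic point $x$ shrink under iteration. They form a disk as soon as their endpoints are determined by their $F$-coordinates. To see that this is so, we parametrize orbit segments of length $n$ by the $F$-coordinate at time $0$ and the rescaled $E$-coordinate at time $n$. The parametrization is Lipschitz uniformly in $n$, and on our curves the second parameter tends to zero.

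The separate ingredients are classical. The shrinking of curves is the argument of Pliss \cite{Pliss} for negative exponents. Prescribing one coordinate at each end of an orbit segment goes back to Shilnikov \cite{Sh}, and the continuation of a local inverse to Hadamard \cite{Ha}. Lemma \ref{sub} is a standard comparison of sub-additive sequences with Birkhoff sums; compare \cite[\S 8]{ABC}. Stable manifolds were treated as an integrability problem for a continuous bundle by Luzzatto--T\"ureli--War \cite{LTW}, with other methods and for $C^2$ diffeomorphisms with domination. No result of these papers is assumed below.

\section{Stable manifolds from tangent curves}\label{local}

Fix a continuous invariant splitting $TM=E\oplus F$, and write $v=v_E+v_F$ accordingly. An \emph{$F$-curve} is a piecewise $C^1$ path $\gamma$ whose velocity lies in $F$. The length of a path is denoted by $|\gamma|$, and the Bowen balls by
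$$
B_n(x,r)=\{y\in M: d(f^kx,f^ky)<r \text{ for } 0\le k\le n\}.
$$

Near each $z\in M$ write $\exp_z^{-1}=p_z+q_z$, where $p_z$ takes values in $F(z)$ and $q_z$ in $E(z)$. At the point $z$ itself, $Dp_zv=v_F$ and $Dq_zv=v_E$. By continuity and compactness there are $r_0>0$ and $A\ge1$ such that, for every $z$, the maps $p_z,q_z$ are defined and $A$-Lipschitz on $B(z,r_0)$, and every vector $v$ based in this ball satisfies
\begin{equation}\label{chart}
\|v\|\le 2\|Dp_zv\|+2\|v_E\|,\qquad \|v\|\le 2\|Dq_zv\|+2\|v_F\|.
\end{equation}
In particular $\|v_E\|,\|v_F\|\le A\|v\|$. A \emph{disk of size $\delta$ at $x$} is the image of a $C^1$ map $\psi:\{u\in F(x):\|u\|<\delta\}\to B(x,r_0)$ with $\psi(0)=x$ and $p_x\circ\psi=\mathrm{id}$. It is a graph in exponential coordinates, so it is embedded.

In this section the constants $0<\lambda<\tau<1$ and $0<r\le r_0$ are fixed.

\begin{definition}
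Let $C\ge1$. A point $x$ is \emph{$C$-controlled} if
\begin{equation}\label{control}
\|Df^kv_F\|\le C\lambda^k\|v\|,\qquad \|Df^kv_E\|\le C\tau^{-n}\|Df^nv\|
\end{equation}
whenever $0\le k\le n$ and $v$ is based at a point of $B_n(x,r)$.
\end{definition}

\begin{theorem}\label{disk}
Let $x$ be $C$-controlled, and put $\delta=r/(24AC)$. There is a disk $D(x)$ of size $\delta$ at $x$, everywhere tangent to $F$, such that
\begin{enumerate}
\item[(a)] $d(f^ny,f^nz)\le 2AC\lambda^nd(y,z)$ for all $y,z\in D(x)$ and $n\ge0$;
\item[(b)] every $F$-curve from $x$ of length less than $\delta/A$ lies in $D(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $B_n=B_n(x,r)$. Let $R$ be the union of all $F$-curves that start at $x$ and have length less than $2\delta$. As long as such a curve stays in $B_n$, its iterates up to time $n$ have length at most $2C\delta<r$, by \eqref{control}. So it has no first exit from $B_n$, and \eqref{control} gives
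\begin{equation}\label{shrink}
R\subset B_n,\qquad d(f^nx,f^ny)\le 2C\delta\lambda^n\qquad (y\in R,\ n\ge0).
\end{equation}

Put $\sigma=\sqrt{\lambda\tau}$, so that $\lambda/\sigma=\sigma/\tau<1$, and let $n_0\ge1$ be the least integer with $C(\lambda/\sigma)^{n_0}\le 1/4$. For $n\ge n_0$ define
$$
\Phi_n:B_n\to F(x)\times E(f^nx),\qquad \Phi_n(y)=\big(p_x(y),\ \sigma^{-n}q_{f^nx}(f^ny)\big),
$$
where the product carries the sum of the two norms. For $v$ based in $B_n$, \eqref{chart} and \eqref{control} yield
\begin{align*}
\|v\|&\le 2\|Dp_xv\|+\tfrac12\sigma^{-n}\|Df^nv\|,\\
\sigma^{-n}\|Df^nv\|&\le 2\sigma^{-n}\|Dq_{f^nx}Df^nv\|+\tfrac12\|v\|.
\end{align*}
Adding these, we get the main estimate
\begin{equation}\label{key}
\|v\|+\sigma^{-n}\|Df^nv\|\le 4\|D\Phi_nv\|.
\end{equation}
Thus $\Phi_n$ is a local diffeomorphism. Using \eqref{control} again, we also get
\begin{equation}\label{middle}
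\|Df^kv\|\le C\|v\|+C\sigma^{-n}\|Df^nv\|\le 4C\|D\Phi_nv\|\qquad(0\le k\le n).
\end{equation}
Recall that lifts through a local diffeomorphism are unique: two continuous maps from a connected space to $B_n$ coincide if they agree at one point and have the same composition with $\Phi_n$.

\begin{claim}\label{inverse}
Let $\rho=3A\delta=r/(8C)$ and $n\ge n_0$. There is a $4$-Lipschitz $C^1$ map $\Psi_n:\{\|w\|<\rho\}\to B_n$ with $\Psi_n(0)=x$ and $\Phi_n\circ\Psi_n=\mathrm{id}$.
\end{claim}

\begin{proof}
A $C^1$ right inverse sending $0$ to $x$ exists on small balls about $0$, and it is unique on any such ball. So there is a largest $s\le\rho$ for which one exists on $\{\|w\|<s\}$. Call it $\Psi_n$. It is $4$-Lipschitz by \eqref{key}, and $f^k\circ\Psi_n$ is $4C$-Lipschitz for $0\le k\le n$ by \eqref{middle}. Since $4Cs<r$, it extends continuously to the closed ball, with compact image $Q\subset B_n$.

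The map $\Phi_n$ is injective on $Q$, hence on an open neighborhood $U$ of $Q$. Otherwise, pairs of distinct points with equal images would accumulate at a single point of $Q$, contradicting local injectivity. The open set $\Phi_n(U)$ contains the closed ball, so $(\Phi_n|_U)^{-1}$ extends $\Psi_n$ to a larger ball. This forces $s=\rho$.
\end{proof}

\begin{claim}\label{graph}
$d(y,z)\le 4\|p_x(y)-p_x(z)\|$ for all $y,z\in R$.
\end{claim}

\begin{proof}
On $R$, the first component of $\Phi_n$ has norm at most $2A\delta$. By \eqref{shrink}, the second has norm at most $2AC\delta(\lambda/\sigma)^n\le A\delta/2$. Hence $\|\Phi_n\|<\rho$ on $R$. As $R$ is connected and contains $x$, uniqueness of lifts shows that $\Psi_n\circ\Phi_n=\mathrm{id}$ on $R$. Therefore
$$
d(y,z)\le 4\|\Phi_n(y)-\Phi_n(z)\|\le 4\|p_x(y)-p_x(z)\|+16AC\delta(\lambda/\sigma)^n .
$$
Now let $n\to\infty$.
\end{proof}

We can now construct the disk. For $y\in B(x,r)$, \eqref{chart} shows that $Dp_x:F(y)\to F(x)$ has an inverse of norm at most $2$. So each $u\in F(x)$ defines a continuous vector field on $B(x,r)$,
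$$
X_u(y)=(Dp_x|_{F(y)})^{-1}u,\qquad \|X_u\|\le 2\|u\|.
$$
By Peano's theorem it has integral curves through every point. They are tangent to $F$, and along them $p_x$ moves with constant velocity $u$.

Let $\|u\|<\delta$. An integral curve of $X_u$ from $x$ has speed less than $2\delta<r$, so it continues up to time $1$. It then reaches a point $\psi(u)\in R$ with $p_x(\psi(u))=u$. By Claim \ref{graph}, this is the only point of $R$ over $u$, and $\psi$ is continuous.

Given $e\in F(x)$, let $\xi$ be an integral curve of $X_e$ with $\xi(0)=\psi(u)$. The length bound defining $R$ is strict, so $\xi(t)\in R$ for small $|t|$, and hence $\xi(t)=\psi(u+te)$. Thus $\psi$ has the continuous directional derivatives $\partial_e\psi=X_e\circ\psi$. It follows that $\psi$ is $C^1$, that $\|D\psi\|\le2$, and that its image $D(x)$ is a disk of size $\delta$ tangent to $F$.

Since $D(x)\subset R\subset B_n$, the map $f^n\circ\psi$ is $2C\lambda^n$-Lipschitz by \eqref{control}. As $p_x$ is $A$-Lipschitz, this gives (a). A curve as in (b) lies in $R\cap\{\|p_x\|<\delta\}$, which is $D(x)$.
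\end{proof}

Property (b) makes the disks fit together.

\begin{corollary}\label{glue}
Let $W\subset M$, and suppose that each $y\in W$ is $C(y)$-controlled for some $C(y)$, with $D(y)\subset W$. Then these disks are the charts of an injectively immersed $C^1$ submanifold structure on $W$, tangent to $F$. Two points lie in the same component if and only if an $F$-curve in $W$ joins them.
\end{corollary}

\begin{proof}
Let $z\in D(y)$. The points of $D(y)$ near $z$ are joined to $z$ by short $F$-curves, so they lie in $D(z)$ by (b). The two disks are embedded and have the same dimension, so they coincide near $z$. Hence any intersection $D(y)\cap D(y')$ is open in both disks, and the disks form a $C^1$ atlas for which $W\hookrightarrow M$ is an immersion.

Points of one component are joined by a piecewise $C^1$ path in $W$, which is an $F$-curve. Conversely, by (b), an $F$-curve in $W$ lies locally in a single disk, so it stays in one component.
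\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

Write $m(P)=\|P^{-1}\|^{-1}$ for a linear isomorphism $P$, and $S_ng=\sum_{j=0}^{n-1}g\circ f^j$ for a function $g$. Let $\mu$ be ergodic. Its largest exponent on $F$ and its smallest exponent on $E$ are the almost sure limits
$$
\chi_F^+(\mu)=\lim_{n\to\infty}\frac1n\log\|Df^n|_F\|,\qquad
\chi_E^-(\mu)=\lim_{n\to\infty}\frac1n\log m(Df^n|_E).
$$
(For a zero bundle these are $-\infty$ and $+\infty$ respectively, and the corresponding estimates below are vacuous.) A point $x$ is \emph{$\mu$-generic} if $\frac1nS_ng(x)\to\int g\,d\mu$ for every continuous $g$. The generic points form an invariant Borel set, which has full measure by Birkhoff's theorem.

We prove the following more general result, in which $E$ need not be expanded.

\begin{theorem}\label{general}
Suppose that $Df$ preserves a continuous splitting $TM=E\oplus F$, that $\mu$ is ergodic, and that
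\begin{equation}\label{gap}
\chi_F^+(\mu)<\log\lambda<\min\{0,\chi_E^-(\mu)\}.
\end{equation}
There are positive Borel functions $\delta$ and $T$ with the following property. For every $\mu$-generic point $x$, the set $W^s(x)$ is an injectively immersed $C^1$ submanifold tangent to $F$. It contains, as an open subset, a disk $D(x)$ of size $\delta(x)$ at $x$ such that
$$
d(f^ny,f^nz)\le T(x)\lambda^nd(y,z)\qquad(y,z\in D(x),\ n\ge0).
$$
\end{theorem}

We denote by $W^{F,s}(x)$ the component of $x$ in this manifold. By Corollary \ref{glue}, it consists of the points joined to $x$ by $F$-curves in $W^s(x)$, so it does not depend on $\lambda$.

Applied to $f^{-1}$ and to $f$, Theorem \ref{general} gives Theorems 3.1 and 3.2 of \cite{CMZ1}. It also gives the nested manifolds of \cite[Theorem 3.3]{CMZ1}. Indeed, let $TM=E\oplus F\oplus G$ be continuous and invariant, with $\chi_G^+<\chi_F^-$ and $\chi_F^+<\min\{0,\chi_E^-\}$. The theorem applies to both $(E\oplus F)\oplus G$ and $E\oplus(F\oplus G)$, and $W^{G,s}(x)\subset W^{F\oplus G,s}(x)$ because a $G$-curve is an $(F\oplus G)$-curve.

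The next result recovers, in our setting, the refinements obtained in \cite[Theorem A]{CMZ2}. It is not used in the proof of Theorem \ref{main}.

\begin{theorem}\label{rates}
In Theorem \ref{general}, every $\mu$-generic point $x$ satisfies
\begin{align*}
W^{F,s}(x)&=\bigcup_{j\ge0}f^{-j}D(f^jx)\\
&=\Big\{y:\limsup_{n\to+\infty}\frac1n\log d(f^nx,f^ny)<\min\{0,\chi_E^-(\mu)\}\Big\},
\end{align*}
and on this set the upper limit is at most $\chi_F^+(\mu)$. For $\mu$-almost every $x$, both $\frac1j\log\delta(f^jx)$ and $\frac1j\log T(f^jx)$ tend to $0$ as $j\to\pm\infty$.
\end{theorem}

\subsection{Generic points are controlled}

\begin{lemma}\label{sub}
Let $(\varphi_n)_{n\ge0}$ be continuous functions with $\varphi_{n+k}\le\varphi_n+\varphi_k\circ f^n$ and $|\varphi_n|\le Kn$. Suppose that $\varphi_n/n$ converges $\mu$-almost everywhere to a constant less than $\alpha$. Then there are $c,r>0$ and a continuous function $g$ with $\int g\,d\mu=\alpha$ such that
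$$
\varphi_n(y)\le c+S_ng(x)\qquad(x\in M,\ n\ge0,\ y\in B_n(x,r)).
$$
\end{lemma}

\begin{proof}
By dominated convergence there is $\ell\ge1$ with $\beta:=\alpha-\frac1\ell\int\varphi_\ell\,d\mu>0$. Put $g=\varphi_\ell/\ell+\beta$, and choose $r$ so that $\varphi_\ell(y)/\ell\le g(x)$ whenever $d(x,y)<r$.

For $0\le i<\ell$, cut the time interval $[0,n)$ at the integers congruent to $i$ modulo $\ell$. The initial piece contributes at most $K\ell$, and completing the last piece to length $\ell$ costs at most $2K\ell$. So sub-additivity gives
$$
\varphi_n(y)\le 3K\ell+\sum_{0\le j<n,\ j\equiv i\ (\mathrm{mod}\ \ell)}\varphi_\ell(f^jy).
$$
Averaging over $i$, we get $\varphi_n(y)\le 3K\ell+S_n(\varphi_\ell/\ell)(y)\le 3K\ell+S_ng(x)$.
\end{proof}

\begin{proposition}\label{generic}
Assume \eqref{gap}, and let $\log\lambda<\log\tau<\min\{0,\chi_E^-(\mu)\}$. There are $r\in(0,r_0]$ and a Borel function $C$ such that every $\mu$-generic point $x$ is $C(x)$-controlled.
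\end{proposition}

\begin{proof}
Apply Lemma \ref{sub} to $\log\|Df^n|_F\|$ and to $-\log m(Df^n|_E)$. We obtain common constants $c>0$ and $r\le r_0$, and continuous functions $g,h$ with
$$
\int g\,d\mu<\log\lambda,\qquad 0<\int h\,d\mu<-\log\tau .
$$
Thus $\phi_1=g-\log\lambda$, $\phi_2=h+\log\tau$ and $\phi_3=-h$ have negative integrals. Hence the nonnegative Borel functions
$$
\phi_i^*=\sup_{n\ge0}S_n\phi_i,\qquad H=c+\phi_1^*+\phi_2^*+\phi_3^*
$$
are finite at every generic point $x$. If $y\in B_n(x,r)$ and $0\le k\le n$, then $f^ky\in B_{n-k}(f^kx,r)$, and so
\begin{align*}
\log\|Df^k|_{F(y)}\|&\le c+S_kg(x)\le H(x)+k\log\lambda,\\
-\log m(Df^{n-k}|_{E(f^ky)})&\le c+S_nh(x)-S_kh(x)\le H(x)-n\log\tau .
\end{align*}
The projections onto $E$ and $F$ commute with $Df$ and have norm at most $A$. Therefore \eqref{control} holds with $C(x)=A\,\mathrm{e}^{H(x)}$.
\end{proof}

\subsection{Proofs of Theorem \ref{general} and Theorem \ref{main}}

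\begin{proof}[Proof of Theorem \ref{general}]
Proposition \ref{generic} and Theorem \ref{disk} give a disk $D(x)$ at every generic point, with $\delta(x)=r/(24AC(x))$ and $T(x)=2AC(x)$. If $x$ is generic, then so is every $y\in W^s(x)$, and $D(y)\subset W^s(y)=W^s(x)$ by (a). So Corollary \ref{glue} applies to $W=W^s(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the ergodic decomposition theorem, $\mu$-almost every $x$ is generic for an ergodic measure $\nu$ with $\chi_F^+(\nu)<0<\chi_E^-(\nu)$. Theorem \ref{general} for $\nu$ gives the assertion about $W^s(x)$. Passing to $f^{-1}$ changes the signs of the exponents, so the same argument with $E$ and $F$ exchanged gives the assertion about $W^u(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{rates}}

We begin with the variation of $H$ along orbits. Let $x$ be generic and $0<\varepsilon<-\int\phi_i\,d\mu$. For large $j$ and all $n\ge j$,
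$$
S_n\phi_i(x)-S_j\phi_i(x)\le (n-j)\int\phi_i\,d\mu+\varepsilon(n+j)\le 2\varepsilon j.
$$
This says that $\phi_i^*(f^jx)\le2\varepsilon j$. Hence
\begin{equation}\label{temper}
\log C(f^jx)=o(j)\qquad\text{as } j\to+\infty .
\end{equation}
Moreover, $\phi_i^*=\max\{0,\phi_i+\phi_i^*\circ f\}$ implies $|\phi_i^*-\phi_i^*\circ f|\le|\phi_i|$, so $H\circ f^{-1}-H$ is bounded. By Birkhoff's theorem $H(f^{-j}x)/j$ converges almost everywhere, and the limit is $0$ by Poincar\'e recurrence. This proves the assertion about $\delta$ and $T$.

Now let $L\ge1$ be a bound for $\|Df\|$, and keep the notation of the proof of Theorem \ref{disk}.

\begin{claim}\label{sheet}
Let $x$ be $C$-controlled, and put $\eta=\delta(\sigma/L)^{n_0}/(8A^2)$. If $d(f^nx,f^ny)\le\eta\lambda^n$ for all $n\ge0$, then $y\in D(x)$.
\end{claim}

\begin{proof}
We show by induction on $n\ge n_0$ that $x$ is joined to $y$ by a path $\gamma$ in $B_n$ with
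\begin{equation}\label{short}
|\gamma|+\sigma^{-n}|f^n\gamma|\le\delta/A .
\end{equation}
Along such a path $\|\Phi_n\|\le\delta<\rho$, so uniqueness of lifts gives $y=\Psi_n(\Phi_n(y))$.

For $n=n_0$, a minimizing geodesic will do. If the statement holds for $n$, then $\gamma(t)=\Psi_n(t\Phi_n(y))$, $0\le t\le1$, joins $x$ to $y$ in $B_n$. Since $\|\Phi_n(y)\|\le2A\eta$, \eqref{key} gives $|\gamma|+\sigma^{-n}|f^n\gamma|\le8A\eta$. Replacing $n$ by $n+1$ multiplies the left side by at most $L/\sigma$. So this path satisfies \eqref{short} for $n+1$, and in particular it lies in $B_{n+1}$.

Finally $\|p_x(y)\|\le A\eta<\delta$, so $z=\psi(p_x(y))\in D(x)$ is defined. As in Claim \ref{graph}, $d(y,z)\le4\|\Phi_n(y)-\Phi_n(z)\|\to0$. Hence $y=z$.
\end{proof}

Let $x$ be generic, and put $W_\lambda=\{y: d(f^nx,f^ny)=O(\lambda^n)\}$. We have
$$
\bigcup_{j\ge0}f^{-j}D(f^jx)\ \subset\ W^{F,s}(x)\ \subset\ W_\lambda .
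$$
The first inclusion holds because the points of $f^{-j}D(f^jx)$ are joined to $x$ by $F$-curves in $W^s(x)$. The second follows from (a), since each point of the component is joined to $x$ by a finite chain of overlapping disks.

Conversely, let $y\in W_\lambda$, and let $\eta_j$ be the constant of Claim \ref{sheet} at $f^jx$. Since $n_0=O(1+\log C)$, \eqref{temper} gives $\log\eta_j=o(j)$. So for large $j$ we have $d(f^{n+j}x,f^{n+j}y)\le\eta_j\lambda^n$ for all $n\ge0$, and then $f^jy\in D(f^jx)$. Thus the three sets coincide. In particular $W^{F,s}(x)=W_\lambda$ for every $\lambda$ satisfying \eqref{gap}, which gives both statements about the upper limit. \qed

\begin{thebibliography}{99}

\bibitem{ABC}
F.~Abdenur, C.~Bonatti, and S.~Crovisier, \emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms}, Israel J. Math. \textbf{183} (2011), 1--60.

\bibitem{AB}
A.~Avila and J.~Bochi, \emph{Nonuniform hyperbolicity, global dominated splittings and generic properties of volume-preserving diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2883--2907.

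\bibitem{BCS}
C.~Bonatti, S.~Crovisier, and K.~Shinohara, \emph{The $C^{1+\alpha}$ hypothesis in Pesin theory revisited}, J. Mod. Dyn. \textbf{7} (2013), 605--618.

\bibitem{CMZ1}
Y.~Cao, Z.~Mi, and R.~Zou, \emph{$C^1$ Pesin (un)stable manifolds without domination}, arXiv:2402.11263.

\bibitem{CMZ2}
Y.~Cao, Z.~Mi, and R.~Zou, \emph{Stable manifolds, horseshoes and Lyapunov exponents for $C^1$ diffeomorphisms without domination}, arXiv:2512.01269.

\bibitem{Ha}
J.~Hadamard, \emph{Sur les transformations ponctuelles}, Bull. Soc. Math. France \textbf{34} (1906), 71--84.

\bibitem{HPS}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math., vol. 583, Springer, 1977.

\bibitem{LTW}
S.~Luzzatto, S.~T\"ureli, and K.~War, \emph{Integrability of continuous bundles}, arXiv:1606.00343.

\bibitem{MCY}
Z.~Mi, Y.~Cao, and D.~Yang, \emph{SRB measures for attractors with continuous invariant splittings}, Math. Z. \textbf{288} (2018), 135--165.

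\bibitem{P76}
Ya.~B. Pesin, \emph{Families of invariant manifolds that correspond to nonzero characteristic exponents}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1332--1379.

\bibitem{Pliss}
V.~A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. \textbf{8} (1972), 268--282.

\bibitem{P84}
C.~C. Pugh, \emph{The $C^{1+\alpha}$ hypothesis in Pesin theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 143--161.

\bibitem{Sh}
L.~P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Mat. Sb. (N.S.) \textbf{74(116)} (1967), 378--397.

\end{thebibliography}

\end{document}
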